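# Direct transition from a topological superfluid to an Anderson insulator in a spin-orbit coupled Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically the mean-field ground state of a one-dimensional spin-orbit coupled Fermi gas in a golden-mean quasi-periodic lattice. We work in the limit of strong attraction $U$, with a Zeeman field that exceeds $U/2$ by a sufficiently large fixed amount, at the chemical potential of quarter filling. Hartree terms are retained and no ansatz is made for the pairing field. We prove that the ground state is a gapped topological superfluid with Majorana end modes whenever the disorder strength $V$ is below twice the tunneling $t$, and that pairing vanishes identically for $V\ge 2t$. The topological and superfluid boundaries therefore coincide exactly. No conventional superfluid separates them, in contrast with the phase diagram found numerically at moderate coupling. The order parameter vanishes faster than any power of $2t-V$.

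---

Raman lasers endow atomic Fermi gases with spin-orbit coupling [1,2], and bichromatic lattices subject them to tunable quasi-periodic disorder [3]. Together with an attraction and a Zeeman field, the first ingredient produces a topological superfluid with Majorana fermions at its ends [4]. The second localizes noninteracting atoms once $V>2t$ [5,6]. It is natural to ask how the topological superfluid is lost when both are present.

Cao, Gao, Liu and Hu [7] formulated two alternatives. The topological superfluid either turns directly into an insulator, or first becomes a conventional superfluid. Solving the Bogoliubov-de Gennes (BdG) equations on 89 sites near quarter filling at $U=4.5t$, they found only the second behavior, with separate thresholds $V_c^*$ for the loss of Majorana fermions and $V_c$ for the loss of superfluidity.

Exact thresholds are known when the pairing is prescribed. A Kitaev chain with pairing $\Delta$ is topological for $V<2(t+\Delta)$ [8,9], and spinful wires show reentrant transitions [10]. Self-consistent $s$-wave pairing has since been found numerically to survive in the localized regime [11]. For spinless fermions, numerics and scaling arguments indicate that short-range interactions are irrelevant at the localization transition [12,13], and ground-state localization has been proved for weak interactions and $V\gg t$ [14]. None of these works locates the two boundaries of the self-consistent topological superfluid.

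In this work, we obtain both boundaries exactly in a strong-coupling limit of the theory of Ref. [7], and find $V_c^*=V_c=2t$. The mechanism is that a $p$-wave pair amplitude, like a current, is a Wronskian of single-particle orbitals. The slow transport near $V=2t$ therefore suppresses pairing, and it does so fast enough that the superfluid stays topological until it disappears.

*Model Hamiltonian.* — We consider an open chain of $L\geq4$ sites,

$$
\begin{aligned}
H={}&\sum_{i,\sigma}\left[-t\,(c^\dagger_{i+1,\sigma}c_{i\sigma}+\mathrm{H.c.})+(V_i-\mu)n_{i\sigma}\right]+h_z\sum_i(n_{i\uparrow}-n_{i\downarrow})\\
&+\frac\lambda2\sum_i(c^\dagger_{i+1,\downarrow}c_{i\uparrow}-c^\dagger_{i+1,\uparrow}c_{i\downarrow}+\mathrm{H.c.})-U\sum_i n_{i\uparrow}n_{i\downarrow},
\end{aligned}\tag{1}
$$

with $V_i=V\cos(2\pi\beta i+\phi)$, $\beta=(\sqrt5-1)/2$ and $\lambda>0$. We set $t=1$ and $\mu=-h_z$. The Fermi level is then at the center of the lower Zeeman band, which corresponds to quarter filling.

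The BdG equations of Ref. [7] are the stationarity conditions of the energy in which the interaction is replaced by $-U\sum_i(\langle n_{i\uparrow}\rangle\langle n_{i\downarrow}\rangle+|\langle c_{i\downarrow}c_{i\uparrow}\rangle|^2)$. By the ground state we mean a global minimizer of this energy over all quasi-free states [15].

Let $\delta=2h_z-U$. On a given site, let $\pi_\sigma$ be the probability of single occupation with spin $\sigma$, and let $s=\langle c_\uparrow^\dagger c_\downarrow\rangle$. By Wick's theorem, the Zeeman, chemical potential and interaction terms add up to

$$
\delta\langle n_\uparrow\rangle+U(\pi_\uparrow-|s|^2).\tag{2}
$$

Since $|s|^2\le\pi_\uparrow\pi_\downarrow$, the bracket lies between $\pi_\uparrow^2$ and $\pi_\uparrow$. As $U\to\infty$ at fixed $\delta$ and $L$, the minimizers therefore accumulate on those of the problem constrained by $\pi_\uparrow=0$ at every site. This is the limit that we solve.

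The constraint gives $s=0$ and $\langle n_\uparrow\rangle(1-\langle n_\downarrow\rangle)=|\langle c_\downarrow c_\uparrow\rangle|^2$. It thus states that some local mode $u_ic_{i\uparrow}-v_ic^\dagger_{i\downarrow}$ is empty, where $u_i\ge0$ and $u_i^2+|v_i|^2=1$. For the remaining fermion $f_i=u_ic_{i\downarrow}+v_ic^\dagger_{i\uparrow}$, with $n_i=f_i^\dagger f_i$, the energy is the expectation value of

$$
\mathcal H[v]=\sum_i\left[V_in_i+(\delta+2V_i)|v_i|^2(1-n_i)\right]+\sum_i\left[-\tau_if^\dagger_{i+1}f_i+\frac\lambda2\sigma_if^\dagger_{i+1}f^\dagger_i+\mathrm{H.c.}\right],\tag{3}
$$

where $\tau_i=u_iu_{i+1}-v_i^*v_{i+1}$ and $\sigma_i=u_iv_{i+1}+v_iu_{i+1}$. Similar projections onto a Kitaev chain are familiar for quantum-dot arrays with prescribed pairing [16]. Here the lowest eigenvalue of $\mathcal H[v]$ must be minimized over all complex profiles $v_i$. The pair amplitude is $\langle c_{i\downarrow}c_{i\uparrow}\rangle=u_iv_i(1-\langle n_i\rangle)$.

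Write $r=V/2$, and let $\Lambda=\ln[1/(1-r)]$ for $r<1$ and $\Lambda=\infty$ otherwise. Fix any $V_{\max}>2$. Positive constants $c,C$ depend only on $\lambda$ and $V_{\max}$, while $c_1,C_1,\xi$ may also depend on $V$ and $\delta$. None depends on $L$ or $\phi$.

We prove that there is a $\delta_0(\lambda,V_{\max})$ such that, for all $\delta\ge\delta_0$ and all $\phi$, the following holds.

**(i)** For $2\le V\le V_{\max}$, every minimizer has $v_i\equiv0$.

**(ii)** For $0\le V<2$ and sufficiently large $L$, every minimizer has $v_i>0$ at all sites, up to a global phase, and

$$
c_1\le\frac1L\sum_iv_i\le\exp\left(-c\,\delta^{1/4}e^{c\sqrt\Lambda}\right).\tag{4}
$$

One quasiparticle energy of $\mathcal H[v]$ is exponentially small in $L$. It belongs to two Majorana fermions localized at opposite ends. All other quasiparticle energies exceed $c_1$.

*Single atoms at the band center.* — For $v=0$, Eq. (3) describes free fermions with the Aubry-André Hamiltonian $h=-(T+T^{-1})+r(W+W^{-1})$. Here $T$ is the lattice shift and $W=e^{i(2\pi\beta n+\phi)}$. Let $\gamma(\omega)=\int\ln|E-i\omega|\,dN(E)$ be its Lyapunov exponent at energy $i\omega$, where $N(E)$ is the integrated density of states. We need two estimates. First,

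$$
\gamma(\omega)\ge c\,\omega\, e^{c\sqrt{\Lambda_\omega}},\qquad \Lambda_\omega=\min\{\ln(1/\omega),\Lambda\},\quad 0<\omega\le1.\tag{5}
$$

Second, for $r<1$ every zero-energy transfer matrix, over any distance, has norm at most

$$
B=e^{C(1+\Lambda^2)}.\tag{6}
$$

Both use the following property of the golden mean. For $K\le k<2K$, the points $2k\beta$ modulo one are at least $c/K$ from each other and from zero. We write $\|x\|$ for the distance from $x$ to the integers.

To prove Eq. (5), first take $r\le1$. The moments of $dN$ depend only on the commutation relation between $T$ and $W$, which is unchanged by $W\to WT$. This substitution is the chiral gauge [17,18]. It gives a chain with zero on-site energies and hoppings $\kappa(x+n\beta)$, where $\kappa(x)=|1-re^{2\pi ix}|\le2$ and $\int_0^1\ln\kappa\,dx=0$.

For $n$ sites of this chain, the modulus $Z_n$ of the determinant at energy $i\omega$ is a sum over coverings by dimers of weight $\kappa^2$ and monomers of weight $\omega$. It is therefore supermultiplicative, and $\gamma\ge n^{-1}\int\ln Z_n\,dx$. Take $n=4N$. Keep the perfect dimer covering and the coverings with two monomers at $2a-1$ and $2a+2m$, where $1\le a,m\le N$. Then

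$$
\gamma\ge\frac1{4N}\int_0^1\ln\Big[1+\frac{\omega^2}4\sum_{a,m}e^{Y_m(x+(2a-1)\beta)}\Big]dx,\tag{7}
$$

where $Y_m(x)=2\sum_{j=0}^{2m-1}(-1)^{j+1}\ln\kappa(x+j\beta)$. Expanding $\ln\kappa$ gives

$$
Y_m(x)=\sum_{k\ge1}\hat Y_k\sin2\pi k\big[x+(m-\tfrac12)\beta\big],\qquad \hat Y_k=\frac{2r^k\sin2\pi km\beta}{k\cos\pi k\beta}.\tag{8}
$$

Regard $Y$ as a random variable, with $x$ and $m$ uniformly distributed. By Eq. (8) its distribution is symmetric. Put $\Lambda'=\min\{\ln N,\Lambda\}$ and suppose that it is large.

For $k=F_{3j}/2$, with $F_n$ the Fibonacci numbers, $k\beta$ is at distance $\beta^{3j}/2$ from a half-odd integer. Hence $k|\cos\pi k\beta|\le C$ and $|\sin2\pi km\beta|=|\sin\pi m\beta^{3j}|$. Each such $k\le e^{\Lambda'}$ contributes at least $c$ to $\overline{Y^2}$, so $\overline{Y^2}\ge c\Lambda'$.

On the other hand, $|\hat Y_k|\le Cr^kk^{-1}\min\{N,\|2k\beta\|^{-1}\}$. The block $K\le k<2K$ thus contributes at most $Cr^K\min\{1,(N/K)^{1/3}\}$ to $\sum_k|\hat Y_k|^{4/3}$. The whole sum is at most $C\Lambda'$, and the Hausdorff-Young inequality gives $\overline{Y^4}\le C\Lambda'^3$.

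By the Paley-Zygmund inequality and symmetry, $Y\ge c\sqrt{\Lambda'}$ with probability at least $c/\Lambda'$. We insert this in Eq. (7), using $\ln(1+yq)\ge q\ln(1+y)$ for the fraction $q$ of such terms, and obtain

$$
\gamma\ge\frac c{N\Lambda'}\ln\left(1+\tfrac14\omega^2N^2e^{c\sqrt{\Lambda'}}\right).
$$

For large $\Lambda_\omega$, choose $N=\lceil\omega^{-1}e^{-c'\sqrt{\Lambda_\omega}}\rceil$ with $c'$ small. Then $\Lambda_\omega/2\le\Lambda'\le\Lambda_\omega$, and Eq. (5) follows. For bounded $\Lambda_\omega$, take $N=\lceil1/\omega\rceil$ in Eq. (7) and use that $Y\ge0$ with probability at least $1/2$.

For $r>1$, Aubry duality gives $\gamma_r(\omega)=\ln r+\gamma_{1/r}(\omega/r)$. The first term implies Eq. (5) if $\ln r\ge\sqrt\omega$. The second does so otherwise, since then $\ln[1/(1-1/r)]\ge\frac12\ln(1/\omega)$.

To prove Eq. (6), we construct a Bloch wave, in the spirit of the explicit mid-band solutions at $r=1$ [19]. Write $\zeta^s=e^{2\pi i\beta s}$ and define

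$$
F(z)=\sum_{k\in\mathbb Z}\hat F_kz^k=\exp\sum_{k\ge1}\frac{i\,r^k\zeta^{-k/2}}{2k\sin2\pi k\beta}\,(z^k+z^{-k}).\tag{9}
$$

Comparing the coefficients of the logarithms on $|z|=1$ shows that

$$
(1-r\zeta^{-1/2}/z)F(\zeta z)=(1-r\zeta^{-1/2}z)F(z/\zeta),\qquad F(\zeta z)F(z)^*=\frac1{1-r\zeta^{-1/2}/z}.
$$

The first identity is equivalent to $h\psi=0$ for

$$
\psi_n=i^n\sum_ki^k\zeta^{k^2/2}\hat F_k\,e^{ik(2\pi\beta n+\phi)}.
$$

The conserved current $\mathrm{Im}\,\psi_n^*\psi_{n+1}$ equals its average, $\mathrm{Re}\sum_k\zeta^k|\hat F_k|^2$, which is $1$ by the second identity.

On $|z|=r^{\pm1/2}$, the block $K\le k<2K$ contributes at most $Cr^{K/2}\ln2K$ to $|\ln F|$. Hence $|\hat F_k|\le e^{C(1+\Lambda^2)}r^{|k|/2}$ and $\sup|\psi_n|\le e^{C(1+\Lambda^2)}$. As $\psi$ and $\psi^*$ have a Wronskian of modulus 2, Eq. (6) follows.

If the one-step matrices are perturbed by amounts $e_j$, expanding the product bounds its norm by

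$$
B\exp\Big(B\sum_je_j\Big).\tag{10}
$$

This controls the end-point Green's function $m$ at energy $i\omega$ of any chain longer than $1/\omega$, for $\omega\le1/(3B)$, by the argument of Ref. [20]. We have $\mathrm{Im}\,m=\omega\sum_{l\geq1}|\psi_l|^2$ for the solution with $(\psi_0,\psi_1)=(1,m)$. Over $1/(\omega B)$ steps, the transfer matrices and their inverses are bounded by $eB$. Therefore

$$
\mathrm{Im}\,m\ge cB^{-3}(1+|m|^2).\tag{11}
$$

*Response of a Cooper pair.* — Consider any state of the $f$ fermions on any interval, and restrict $h$ to that interval. Let $X$ be the expectation value of $\sum h_{ij}f_i^\dagger f_j$ minus its minimum $E_0$. Define

$$
K_i=\langle f^\dagger_{i+1}f_i+\mathrm{H.c.}\rangle,\qquad P_i=-\langle f^\dagger_{i+1}f^\dagger_i+\mathrm{H.c.}\rangle,
$$

and let $\Pi$ project onto the eigenstates of $h$ with $|E|<\omega_0\le1$. We show that, for real $d_i$,

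$$
\Big|\sum_id_iP_i\Big|\le X+C\mathcal S\sum_id_i^2+2\max_j\Pi_{jj}\sum_i|d_i|,\qquad \mathcal S=1+\int_{\omega_0}^1\frac{\ln(2/\omega)}{\gamma(\omega)}d\omega.\tag{12}
$$

The last term is absent if $\Pi$ has rank at most one.

Let $A_{ij}=\langle f_jf_i\rangle$. This matrix is antisymmetric and has norm at most one, so the part $\Pi A\Pi$ produces the last term and vanishes in rank one. For the rest we use the eigenbasis of $h$. The Pauli principle bounds $\sum_{\alpha'}|A_{\alpha\alpha'}|^2$ by both the particle and the hole occupation of orbital $\alpha$. Hence $X\ge\sum_{\alpha\alpha'}|E_\alpha||A_{\alpha\alpha'}|^2$, as in Ref. [21].

Let $D$ be the antisymmetric matrix with $D_{i,i+1}=d_i$, and let $M_{\alpha\alpha'}=\max(|E_\alpha|,|E_{\alpha'}|)$. By the Cauchy-Schwarz inequality, it suffices to bound

$$
\sum_{M_{\alpha\alpha'}\ge\omega_0}\frac{D_{\alpha\alpha'}^2}{M_{\alpha\alpha'}}\le8\int_{\omega_0}^\infty\mathrm{Tr}\,(D^T\,\mathrm{Im}G\,D\,\mathrm{Im}G)\,d\omega
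$$

by $C\mathcal S\sum_id_i^2$, where $G=(h-i\omega)^{-1}$. The displayed inequality follows by keeping only $M_{\alpha\alpha'}\le\omega\le2M_{\alpha\alpha'}$ in each term. The range $\omega\ge1$ contributes at most $C\sum_id_i^2$.

The trace equals $2\sum_{nm}d_nk_{nm}d_m$, where $k_{nm}$ is the minor of $\mathrm{Im}\,G$ with rows $n,n+1$ and columns $m,m+1$. Write $G_{nm}=\psi^-_n\psi^+_m/\mathcal W$ for $n\le m$, where $\psi^\mp$ obey the left and right boundary conditions and $\mathcal W$ is their Wronskian. These solutions carry the currents $j_n^-=\omega\sum_{l\le n}|\psi_l^-|^2$ and $j_n^+=\omega\sum_{l>n}|\psi_l^+|^2$. Evaluating the minor, and using $|\mathcal W|^2\ge4j_l^-j_l^+$ for every $l$, we find

$$
k_{nm}=\frac{j_n^-j_m^+}{|\mathcal W|^2}\le\frac14\min\left\{\frac{j_m^+}{j_n^+},\frac{j_n^-}{j_m^-}\right\},\qquad n\le m.\tag{13}
$$

Thus $4k_{nm}$ is a transmission probability at imaginary energy.

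To bound its range uniformly in position, we use the polynomial structure of the determinants, as in Ref. [6]. By subadditivity, some entry of the $N$-step transfer matrix has modulus at least $e^{N\gamma}/2$ at some phase. This entry is a block determinant of $h-i\omega$ and a trigonometric polynomial of degree at most $N$. By Bernstein's inequality, its modulus exceeds $e^{N\gamma}/4$ on a fraction $c/N$ of the circle forming an arc. The golden-mean orbit meets such an arc within $CN$ steps.

Any $CN$ consecutive sites therefore contain a block $[a+1,b]$ with $|\det|\ge e^{N\gamma}/4$. The end-to-end Green's function of the block has modulus $1/|\det|$, so the resolvent identity gives $|\psi^+_{b+1}|\le|\psi_a^+|/(\omega|\det|)$. Since $j^+_{b+1}\le|\psi^+_{b+1}|^2/\omega$ and $j^+_{a-1}\ge\omega|\psi_a^+|^2$,

$$
j^+_{b+1}/j^+_{a-1}\le16\,\omega^{-4}e^{-2N\gamma}.
$$

This is below $1/2$ for $N=\lceil C\ln(2/\omega)/\gamma\rceil$. The same argument applies to $j^-$, and both currents are monotonic. Hence $\sum_mk_{nm}\le C\ln(2/\omega)/\gamma(\omega)$ for every $n$, which proves Eq. (12).

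*Shape of the pairing field.* — Write $|v_i|=\sin\vartheta_i$ with $0\le\vartheta_i\le\pi/2$. Since $|\tau_i|^2+|\sigma_i|^2=1$, we may set $|\tau_i|=\cos w_i$ and $|\sigma_i|=\sin w_i$, where

$$
0\le w_i\le\min\{\pi/2,\ \vartheta_i+\vartheta_{i+1}\}.\tag{14}
$$

Let $\mathcal H(\vartheta,w)$ be Eq. (3) with $\tau_i,\sigma_i$ replaced by their moduli. After a Jordan-Wigner transformation, all its off-diagonal elements are nonpositive. By the Perron-Frobenius argument, its lowest eigenvalue is at most that of $\mathcal H[v]$.

We minimize this eigenvalue over all $(\vartheta,w)$ obeying Eq. (14), and show that the minimum is attained by an actual profile $v$. Expectation values refer to the zero-temperature limit of the Gibbs state at a minimizer, so $K_i,P_i\ge0$.

We first show that

$$
1-\langle n_i\rangle\ge c,\qquad\vartheta_i\le C/\delta.\tag{15}
$$

Put $x_j=\sin\vartheta_j\sqrt{1-\langle n_j\rangle}$. The correlators $K,P$ on the bonds touching $j$ are at most $2\sqrt{1-\langle n_j\rangle}$. Setting $\vartheta_j=0$, and lowering the adjacent $w$ as Eq. (14) requires, therefore changes the energy of the given state by at most

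$$
-\tfrac12\delta x_j^2+Cx_j\le C/\delta.
$$

Minimality gives $x_j\le C/\delta$, so only the first bound in Eq. (15) needs proof.

Let $M=V_{\max}+2$. After the sign change $(-1)^i$, the matrix $h+M$ has nonnegative entries and norm at most $2M$. Among any three consecutive bonds, one has $V_j+V_{j+1}\ge0$, because three consecutive golden-mean phases meet every half circle. That two-site block has an eigenvalue of at least $M+1$. Keeping only paths that go from $i$ to this block, stay there and return, we get $[(h+M)^k]_{ii}\ge c(M+1)^k$. Fix an odd $k$ for which this exceeds $2(M+\frac12)^k$.

Now set $\vartheta_j=0$ for $|j-i|\le k+1$, and call the result $\mathcal H'$. By minimality, our state lies within $C/\delta$ of the ground energy of $\mathcal H'$. The BdG spectral measure of $\mathcal H'$ for a particle at site $i$ has the same first $2k$ moments as that of $h$. By the Cauchy-Schwarz inequality, it has weight at least $4^{-k}$ above energy $1/2$.

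There is thus a normalized combination $\eta$ of quasiparticle annihilators of $\mathcal H'$, with energies above $1/2$, such that $\{\eta,f_i^\dagger\}\ge2^{-k}$ and $\langle\eta^\dagger\eta\rangle\le C/\delta$. Taking the expectation value of the anticommutator gives $2^{-k}\le\sqrt{1-\langle n_i\rangle}+\sqrt{C/\delta}$. This proves Eq. (15).

Next we compare the pairing on neighboring bonds. The quasiparticle energies are the singular values of the tridiagonal matrix $Q$ with

$$
Q_{ii}=\epsilon_i=V_i-(\delta+2V_i)\sin^2\vartheta_i,\qquad Q_{i,i+1}=-t_i^+,\qquad Q_{i+1,i}=-t_i^-,
$$

where $t_i^\pm=\cos w_i\pm(\lambda/2)\sin w_i\equiv\rho_ie^{\pm p_i}$. By Eq. (15), $\epsilon_i$ is bounded, $t_i^\pm\in[\frac12,2]$, and $cw_i\le p_i\le Cw_i$. Up to terms independent of $p_i$, the ground energy is $-(2\pi)^{-1}\int_0^\infty\ln\det(1+Q^TQ/\omega^2)\,d\omega$. Differentiating at fixed $\rho_i$ gives

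$$
J_i\equiv P_i\cos w_i+\frac\lambda2K_i\sin w_i=\frac1\pi\int_0^\infty\Phi_i\,d\omega,\qquad \Phi_i=\tfrac12\partial_{p_i}\ln\det\begin{pmatrix}\omega&Q\\-Q^T&\omega\end{pmatrix}.\tag{16}
$$

We group the last matrix into $2\times2$ site blocks. Eliminating the sites to the right and to the left of $i$ adds to block $i$ the self-energies

$$
\begin{pmatrix}a_i&y_i\\-y_i&b_i\end{pmatrix},\qquad\begin{pmatrix}b_i'&y_i'\\-y_i'&a_i'\end{pmatrix}.
$$

With $D_i=(\omega+a_i)(\omega+b_i)+(\epsilon_i+y_i)^2$, they obey

$$
a_i=\frac{(t_i^+)^2(\omega+a_{i+1})}{D_{i+1}},\quad b_i=\frac{(t_i^-)^2(\omega+b_{i+1})}{D_{i+1}},\quad y_i=-\frac{\rho_i^2(\epsilon_{i+1}+y_{i+1})}{D_{i+1}},\tag{17}
$$

starting from zero at $i=L$. The primed quantities obey the mirror-image recursion. Thus $a_i\ge b_i\ge0$ and $a_i'\ge b_i'\ge0$. If $\mathcal D_i\ge\omega^2$ is the determinant of the full block, then

$$
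\Phi_i=\frac{a_ia_i'-b_ib_i'+\omega(a_i-b_i)}{\mathcal D_i},\qquad \Phi_{i-1}=\frac{a_ia_i'-b_ib_i'+\omega(a_i'-b_i')}{\mathcal D_i}.\tag{18}
$$

In particular, $\Phi_i\ge0$. The ratio $a_i/(t_i^+)^2$ is a diagonal element of $\omega(\omega^2+Q^TQ)^{-1}$ for the truncated chain, so $a_i\ge c\omega/(1+\omega^2)$. Since $a_ia_i'-b_ib_i'\ge a_i(a_i'-b_i')$, we obtain $\Phi_{i-1}\le C(1+\omega^2)\Phi_i$.

For $1\le\omega\le2$ we have $\Phi_i\ge cp_i$, and iterating the last inequality gives $p_{i-k}\le C^{k+1}J_i$. For $\omega$ above a large constant, the recursion for $a_i'-b_i'$ then yields

$$
\Phi_{i-1}-\Phi_i\le\frac C{\omega^2}\sum_{k\ge1}\Big(\frac4{\omega^2}\Big)^{k-1}p_{i-k}\le\frac{CJ_i}{\omega^2}.
$$

Integrating over both frequency ranges, and repeating the argument in the opposite direction, we arrive at

$$
J_{i\pm1}\le CJ_i.\tag{19}
$$

Consider a bond with $\vartheta_i+\vartheta_{i+1}>0$, say with $\vartheta_i\ge\vartheta_{i+1}$. In the given state, the derivative of the energy with respect to $w_i$ is $K_i\sin w_i-(\lambda/2)P_i\cos w_i$. Suppose that it is nonnegative. Then $J_i\le Cw_i\le C\vartheta_i$. Lowering $\vartheta_i$, together with the adjacent $w$ where necessary, changes the energy at a rate at most

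$$
-c\delta\vartheta_i+C(J_{i-1}+J_i)\le(C-c\delta)\vartheta_i<0,
$$

which contradicts minimality. The derivative is therefore negative. This forces $w_i=\vartheta_i+\vartheta_{i+1}$. It also forces $\vartheta_{i+1}>0$, since otherwise raising $\vartheta_{i+1}$ and $w_i$ together would lower the energy at first order.

Hence the $\vartheta_i$ either all vanish or are all positive, and the minimum is attained by $v_i=\sin\vartheta_i$. Any minimizer $v$ of Eq. (3) then also yields a minimizing pair $(\vartheta,w)$. The equalities $w_i=\vartheta_i+\vartheta_{i+1}$ show that its phase is uniform.

*Mean-field phase diagram.* — Let $E_I$ be the expectation value, at a minimizer, of the terms of Eq. (3) inside an interval $I$. Equations (12) and (15), with $d_i=(\lambda/2)\sin w_i$, give

$$
E_I-E_0\ge(c\delta-C\mathcal S)\sum_I\vartheta_i^2-C\max_j\Pi_{jj}\sum_I\vartheta_i.\tag{20}
$$

For $V\ge2$, Eq. (5) bounds $\mathcal S$ uniformly in $\omega_0$, because $\int_0^\infty(1+s)e^{-c\sqrt s}\,ds$ converges. Take $I$ to be the whole chain and let $\omega_0\to0$. The spectrum of $h$ is simple, so the last term is absent. Since $E_I\le E_0$, we find $\vartheta_i\equiv0$ once $\delta$ is large. This proves (i), including the critical point itself. For $V>2$ and almost every $\phi$, the orbitals of this Fermi sea are exponentially localized in the infinite chain [6].

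For $V<2$, we first show that pairing lowers the energy by an extensive amount. Take a small uniform $\vartheta$ on $I$ and $w=2\vartheta$. Up to an error $C\delta p^2|I|$, the energy is that of the chain with $\epsilon_i=V_i$ and $t^\pm=e^{\pm p}$.

Let $\omega_1\le\omega\le1/(3B)$, and consider sites farther than $C/\omega_1$ from both ends. At $p=0$, we have $a_i=b_i=\mathrm{Im}\,m$ and $y_i=-\mathrm{Re}\,m$, and likewise for the primed quantities. By Eq. (11), $a,b,a',b'$ lie between two positive constants, and $y,y'$ are bounded, with bounds depending only on $B$. Resolvents have norm at most $1/\omega$, so the same is true for all $p$ below some $p_0(\omega_1)>0$.

Equation (17) and the concavity of the logarithm give

$$
\ln\frac{a_i}{b_i}\ge4p+\frac{b_{i+1}}{\omega+b_{i+1}}\ln\frac{a_{i+1}}{b_{i+1}}.
$$

Iterating over $1/\omega$ sites and using Eq. (18), we get $\Phi_i\ge c_Bp/\omega$, with $c_B>0$ independent of $\omega_1$. All other sites and frequencies have $\Phi_i\ge0$. Integrating Eq. (16) over $p$, the gain per bulk site is at least $(c_Bp^2/2\pi)\ln[1/(3B\omega_1)]$. It exceeds $C\delta p^2$ when $\omega_1$ is small enough.

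The optimal energy of $I$ is thus at most $E_0-c_1|I|+C_1$. A minimizer of the whole chain comes within $C$ of this optimum on $I$. Otherwise we could cut the two boundary bonds and insert the optimal state. Hence $E_I\le E_0-c_1|I|$ for every sufficiently long interval.

We now choose

$$
\ln(1/\omega_0)=\delta^{1/4}e^{c\sqrt\Lambda/2},\tag{21}
$$

with the constant $c$ of Eq. (5). That equation gives $\mathcal S\le C+Ce^{-c\sqrt\Lambda}\ln^2(1/\omega_0)\le C\sqrt\delta$. Also, $1+\Lambda^2\le Ce^{c\sqrt\Lambda/2}$. For large $\delta$ we therefore have, *uniformly in* $V<2$,

$$
B^4\omega_0\le\omega_0^{1/2}\le e^{-\delta^{1/4}/2}.\tag{22}
$$

On intervals longer than $3/\omega_0$, Eq. (11) gives $\Pi_{jj}\le2\omega_0\,\mathrm{Im}\,G_{jj}(i\omega_0)\le CB^3\omega_0$. For every sufficiently long interval, Eq. (20) becomes

$$
c_1|I|+c\delta\sum_I\vartheta_i^2\le CB^3\omega_0\sum_I\vartheta_i.\tag{23}
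$$

The first term on the left shows that $\sum_I\vartheta_i\ge c_1|I|$. The second, with the Cauchy-Schwarz inequality, bounds the mean of $\vartheta_i$ by $CB^3\omega_0/\delta$. This proves Eq. (4).

*Majorana fermions.* — The operator $\sum_n\chi_n(f_n+f_n^\dagger)$ commutes with $\mathcal H[v]$ when $Q\chi=0$, that is, when

$$
t_n^+\chi_{n+1}+t_{n-1}^-\chi_{n-1}=\epsilon_n\chi_n.\tag{24}
$$

We apply the imaginary gauge transformation $\chi_n=\tilde\chi_n\exp(-\sum_{l<n}p_l)$, as in Refs. [9,22]. It removes the pairing at first order and leaves

$$
\rho_n\tilde\chi_{n+1}+\rho_{n-1}\tilde\chi_{n-1}=\epsilon_n\tilde\chi_n .
$$

The one-step matrices of this equation differ from those of $h\psi=0$ by at most $C\delta(\vartheta_{n-1}^2+\vartheta_n^2+\vartheta_{n+1}^2)$. By Eq. (10), the transfer matrix of Eq. (24) across $I$ has norm at most

$$
C_1\exp\Big(-c\sum_I\vartheta_i+CB\delta\sum_I\vartheta_i^2\Big).\tag{25}
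$$

Equations (22) and (23) show that the second term in the exponent is less than half of the first in magnitude, however close $V$ is to 2. The norm is therefore at most $C_1e^{-|I|/\xi}$. Enlarging $C_1$ covers the short intervals.

The solution with $\chi_0=0$ and $\chi_1=1$ thus decays exponentially away from the left end. It satisfies every row of $Q\chi=0$ except the last, where the error is at most $C_1e^{-L/\xi}$. Applying the same argument to $Q^T$ from the right end gives the second Majorana fermion.

Finally, for any vector with $\chi_1=0$, the recursion expresses $\chi$ in terms of $Q\chi$ through an exponentially decaying kernel. Hence $\|Q\chi\|\ge c_1\|\chi\|$ on a subspace of codimension one, and all singular values but one are at least $c_1$. This establishes the bulk gap and completes the proof of (ii).

*Conclusions.* — In the strong-coupling limit and at large Zeeman field, the topological superfluid of the quarter-filled gas turns directly into an unpaired Anderson insulator. The transition lies exactly at $V=2t$, independently of the spin-orbit coupling and of $2h_z-U$. The intervening conventional superfluid of Ref. [7] is therefore not a general feature of the mean-field phase diagram. The enhanced threshold $2(t+\Delta)$ of a prescribed pairing field is also lost, because the self-consistent field vanishes faster than any power of $2t-V$.

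The result is a statement about mean-field theory at fixed chemical potential, with $U\to\infty$ taken before $L\to\infty$. It does not contradict the numerical results at $U=4.5t$. We have identified the superfluid by its order parameter and gap, and have computed neither its stiffness nor the value of $\delta_0$. At finite $U$ the normal state is no longer exactly of Aubry-André form. Whether a narrow conventional phase then opens, and how the transition changes with quantum fluctuations, remain to be determined.

---

[1] P. Wang *et al.*, Phys. Rev. Lett. **109**, 095301 (2012).

[2] L. W. Cheuk *et al.*, Phys. Rev. Lett. **109**, 095302 (2012).

[3] M. Schreiber *et al.*, Science **349**, 842 (2015).

[4] X.-J. Liu and H. Hu, Phys. Rev. A **85**, 033622 (2012); A. Yu. Kitaev, Phys. Usp. **44**, 131 (2001).

[5] S. Aubry and G. André, Ann. Israel Phys. Soc. **3**, 133 (1980).

[6] S. Jitomirskaya, Ann. Math. **150**, 1159 (1999).

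[7] Y. Cao, Gao Xianlong, X.-J. Liu, and H. Hu, arXiv:1512.03447.

[8] X. Cai, L.-J. Lang, S. Chen, and Y. Wang, Phys. Rev. Lett. **110**, 176403 (2013).

[9] W. DeGottardi, D. Sen, and S. Vishveshwara, Phys. Rev. Lett. **110**, 146404 (2013).

[10] M. Tezuka and N. Kawakami, arXiv:1202.5969.

[11] R. Oliveira *et al.*, arXiv:2303.17656.

[12] M. Gonçalves, J. H. Pixley, B. Amorim, E. V. Castro, and P. Ribeiro, arXiv:2304.09197.

[13] T. J. Vongkovit, H. Singh, R. Vasseur, and S. Gopalakrishnan, "Effective Luttinger parameter and Kane-Fisher effect in quasiperiodic systems," Phys. Rev. B (2024).

[14] V. Mastropietro, arXiv:1604.08264.

[15] V. Bach, E. H. Lieb, and J. P. Solovej, J. Stat. Phys. **76**, 3 (1994).

[16] I. C. Fulga, A. Haim, A. R. Akhmerov, and Y. Oreg, New J. Phys. **15**, 045020 (2013).

[17] P. B. Wiegmann and A. V. Zabrodin, arXiv:cond-mat/9312088.

[18] S. Becker, S. Jitomirskaya, and I. Krasovsky, arXiv:1909.04429.

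[19] Y. Hatsugai, M. Kohmoto, and Y.-S. Wu, Phys. Rev. Lett. **73**, 1134 (1994).

[20] S. Jitomirskaya and Y. Last, Acta Math. **183**, 171 (1999).

[21] C. Hainzl, E. Hamza, R. Seiringer, and J. P. Solovej, Commun. Math. Phys. **281**, 349 (2008).

[22] O. Motrunich, K. Damle, and D. A. Huse, Phys. Rev. B **63**, 224204 (2001).
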